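\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\stackrel{*}{\rightharpoonup}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\osc}{osc}

\numberwithin{equation}{section}

\begin{document}

\title{\bfseries A short proof of existence and uniqueness for nonautonomous pressureless gas dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
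\maketitle

\begin{abstract}
We consider one-dimensional pressureless gas dynamics with time-dependent transport and damping, a locally finite initial density, and a bounded initial velocity. De~la~cruz, Mondal, and Neves proved that this problem has a unique entropy solution, which is given by a generalized potential. We give a short, self-contained proof of their theorem that uses no characteristics, flow maps, or Lagrangian coordinates.
After a change of time, the density, momentum, and energy of a weak solution are, up to sign, the second derivatives of one convex function. The gap between a tangent plane of this function and its graph at the initial time solves a transport equation, and the Oleinik condition forces the gap to vanish. The energy condition determines the slopes at the initial time, and the formula for the solution follows. Existence is verified directly from the same formula.
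\end{abstract}

\section{Introduction}
\label{intro}

Pressureless gas dynamics is a basic example of a system of conservation laws whose solutions do not remain functions. Since nothing resists compression, mass may collect at single points in finite time. The density must therefore be treated as a measure, and the selection of a unique solution requires arguments adapted to measures.

We are concerned with the initial value problem
\begin{equation}\label{NA}
\begin{cases}
\partial_t\rho+\alpha(t)\,\partial_x(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\alpha(t)\,\partial_x(\rho u^2)=-\sigma(t)\rho u,\\[1mm]
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
on $\R\times[0,\infty)$. The coefficients $\alpha>0$ and $\sigma\ge0$ are continuous, $\rho_0$ is a nonnegative locally finite Radon measure, and $u_0\in L^\infty(\R,d\rho_0)$. The case $\alpha\equiv1$, $\sigma\equiv0$ is the homogeneous system, which we write with time $\tau$ and velocity $w$ as
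\begin{equation}\label{H}
\partial_\tau\rho+\partial_x(\rho w)=0,\qquad
\partial_\tau(\rho w)+\partial_x(\rho w^2)=0.
\end{equation}

Global solutions of \eqref{H} were constructed by E, Rykov, and Sinai \cite{ERS} from a variational principle and by Brenier and Grenier \cite{BG} from a scalar conservation law. For densities with finite mass and second moment, they can also be obtained by projection onto the cone of monotone maps \cite{NS,CSW}. Bouchut and James \cite{BJ98,BJ99} approached the system through linear transport equations with one-sided Lipschitz coefficients. For the data considered here, the basic result is due to Huang and Wang \cite{HW}. Their uniqueness class is defined by an Oleinik inequality together with the weak continuity of the energy at the initial time.

Uniqueness has been revisited in three recent papers. De~la~cruz, Mondal, and Neves \cite{DMN} showed that an exceptional set treated as negligible in \cite{HW} may have positive measure, and they gave a new proof, which extends to \eqref{NA}. They construct a jointly measurable admissible velocity, describe the solution in mass coordinates, represent it by a potential based at a time $s>0$, and let $s\to0^+$. Hynd and Kim \cite{HK} use the superposition principle to obtain a Lagrangian flow, identify its velocity as a conditional expectation, and compare two flows by a monotonicity inequality. Cao, Huang, and Tang \cite{CHT} also recover and compare Lagrangian flows, for a nonlinear velocity law. The last two papers assume finite mass and finite second moment, and \cite{HK} allows square-integrable velocities, which we do not treat. All three proofs first recover the particle paths of an arbitrary entropy solution. Our purpose is to show that this step can be omitted.

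To state the theorem, put
\begin{equation}\label{SA}
S(t):=\int_0^t\sigma(s)\,ds,\qquad
A(t):=\int_0^t\alpha(s)e^{-S(s)}\,ds,\qquad
A_\infty:=\lim_{t\to\infty}A(t)\in(0,\infty].
\end{equation}
An entropy solution is a weak solution such that $\partial_xu\le e^{-S(t)}/A(t)$ and $u^2\rho\weakto u_0^2\rho_0$ as $t\to0^+$. The precise definitions are those of \cite{DMN} and are recalled in Section~\ref{entropy}. For integrals against a measure, $\int_a^y$ means $\int_{[a,y)}$ if $y\ge a$ and $-\int_{[y,a)}$ if $y<a$. We prove the following result, which is \cite[Theorem~1.1]{DMN}.

\begin{theorem}[Main theorem]\label{main}
Suppose that $\alpha,\sigma\in C([0,\infty))$, $\alpha>0$, $\sigma\ge0$, that $\rho_0$ is a nonnegative locally finite Radon measure on $\R$, and that $u_0\in L^\infty(\R,d\rho_0)$.
\begin{enumerate}[label=(\roman*)]
\item There is an entropy solution of \eqref{NA} on $[0,\infty)$. The data determine the measures $\rho_t$ and $u(\cdot,t)\rho_t$ for every $t\ge0$, and hence determine $u(\cdot,t)$ up to a $\rho_t$-null set.
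\item The map $\mathcal T(\rho,u):=(\tilde\rho,w)$ defined by
\begin{equation}\label{T}
\tilde\rho_{A(t)}=\rho_t,\qquad w(\cdot,A(t))=e^{S(t)}u(\cdot,t)
\end{equation}
is a bijection between the entropy solutions of \eqref{NA} on $[0,\infty)$ and those of \eqref{H} on $[0,A_\infty)$ with the same data. It matches the Oleinik conditions of the two systems, and also their energy conditions.
\item Fix $\bar a\in\R$ and set
$$
\nu(x,t):=\inf_{y\in\R}\int_{\bar a}^y\big(A(t)u_0(\eta)+\eta-x\big)\,d\rho_0(\eta).
$$
Then $\rho_t=-\partial_x^2\nu(\cdot,t)$ in $\D'(\R)$ for every $t>0$, and $\alpha u\rho=\partial_x\partial_t\nu$ in $\D'(\R\times(0,\infty))$.
\end{enumerate}
\end{theorem}

Part (ii) is a substitution in a time integral, and existence is checked from the formula in (iii). The main point is uniqueness for \eqref{H}, which rests on three observations.

The first is that every weak solution has a convex potential $\Phi$, with
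$$
\partial_x^2\Phi=\rho,\qquad \partial_x\partial_\tau\Phi=-w\rho,\qquad \partial_\tau^2\Phi=w^2\rho .
$$
The second is that almost every tangent plane of $\Phi$ touches the graph at $\tau=0$. Indeed, let $h(x,\tau)\ge0$ be the least vertical distance, along the initial line, between the graph and its tangent plane at $(x,\tau)$. Then $\partial_\tau h+w\,\partial_xh=0$. Up to a cutoff, the Oleinik condition makes $\tau^{-1}\int h\,dx$ nonincreasing, while $\int h\,dx=O(\tau^2)$. Hence $h=0$.
The third is that the energy condition determines all directional derivatives of $\Phi$ on the initial line. Thus almost every point is the end of a segment on which $\Phi$ is affine, with known initial value and known slope, and this determines $\Phi$.

The second observation is, to our knowledge, new, and it replaces the Lagrangian part of the earlier proofs. The other ingredients have known sources. The function $\Phi$ is the Airy potential of a divergence-free positive symmetric tensor, as in Serre \cite{Serre}, and the same positivity underlies the inequality along lines in \cite[Section~6.2]{DMN}. Transport equations for the primitives of $\rho$ and $w\rho$, and their stability under a one-sided Lipschitz bound, are familiar from \cite{WD,BJ98,BJ99,HW}. That the energy condition serves to exclude a spread of velocities within an initial atom is explained in \cite{HW,DMN}. The formula for $\nu$ is the generalized potential of \cite{ERS,HW}, a formula of Hopf type \cite{Hopf}. In the existence proof we derive the momentum equation from the chain rule, following Brenier and Grenier \cite{BG}. The change of variables \eqref{T} is taken from \cite{DMN}, where its earlier history is described.

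Section~\ref{preliminaries} fixes conventions and proves two elementary lemmas on functions of bounded variation. Section~\ref{entropy} contains the definitions and the proof of part (ii). Parts (i) and (iii) are proved in Section~\ref{global}. No result on pressureless gases or on transport equations is assumed.

\section{Preliminaries}
\label{preliminaries}

The hypotheses of Theorem~\ref{main} are in force throughout. Since $A'=\alpha e^{-S}$ is continuous and positive, $A$ is a $C^1$ diffeomorphism of $[0,\infty)$ onto $[0,A_\infty)$.

Weak-$*$ convergence of measures refers to test functions in $C_c(\R)$. Let $(\mu_t)$ be a family of signed Radon measures on $\R$ whose pairings with such functions are Borel in $t$, and whose total variations on compact sets are locally bounded in $t$. We identify it with the space-time measure $\mu=\mu_t\,dt$. Two families give the same measure exactly when they agree for almost every $t$.

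Besides basic properties of convex functions, we use the Lebesgue--Besicovitch theorem \cite[Section~2.4]{AFP}. It states that, for a nonnegative Radon measure $\mu$ on $\R$ and $f\in L^1_\loc(d\mu)$, the $\mu$-mean of $f$ over $(x-r,x+r)$ tends to $f(x)$ as $r\to0^+$, for $\mu$-almost every $x$.

The first lemma is a weak form of the chain rule of Vol'pert \cite{Volpert}, see also \cite[Section~3.10]{AFP}. We only need to know that all partial derivatives are multiplied by the same factor.

\begin{lemma}[Chain rule]\label{chain}
Let $\Omega\subset\R^2$ be open, $m\in BV_\loc(\Omega)$, and $g:\R\to\R$ Lipschitz. Then $D(g(m))=\theta\,Dm$ for some bounded Borel function $\theta:\Omega\to\R$.
\end{lemma}

\begin{proof}
Adding a linear function to $g$ and rescaling, we may assume $0\le g'\le1$. The mollifications $g_\varepsilon$ and $m_\varepsilon$ satisfy
$$
|\nabla(g_\varepsilon(m_\varepsilon))|+|\nabla(m_\varepsilon-g_\varepsilon(m_\varepsilon))|=|\nabla m_\varepsilon|,
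$$
and the right-hand side is at most the mollification of $|Dm|$. Lower semicontinuity of the variation gives $|D(g(m))|+|D(m-g(m))|\le|Dm|$. The densities $a$ and $b$ of $D(g(m))$ and $D(m-g(m))$ with respect to $|Dm|$ therefore satisfy $|a|+|b|\le1=|a+b|$. Equality in the Euclidean triangle inequality forces $a=|a|(a+b)$, and we take $\theta:=|a|$.
\end{proof}

The second lemma is the form in which the Oleinik condition will be used. It allows $v$ and $f$ to jump at the same points.

\begin{lemma}[One-sided integration by parts]\label{parts}
Let $v:\R\to\R$ satisfy $v(x_2)-v(x_1)\le k(x_2-x_1)$ for all $x_1<x_2$, and let $f\in BV(\R)$ be nonnegative with compact support. Then
$$
-\int_\R v\,d(\partial_xf)\le k\int_\R f\,dx.
$$
\end{lemma}

\begin{proof}
The measure $\mu:=\partial_xf$ satisfies $\mu(\R)=0$, $\mu([b,\infty))=-f(b-)\le0$, and $\mu((b,\infty))=-f(b+)\le0$. Since $z(x):=kx-v(x)$ is nondecreasing, $\mu(\{z>c\})\le0$ for every $c$. If $c_0$ is a lower bound for $z$ on $\supp f$, Fubini's theorem gives
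$$
\int_\R z\,d\mu=\int_{c_0}^\infty\mu(\{z>c\})\,dc\le0.
$$
This is the assertion, because $\int x\,d\mu=-\int f\,dx$.
\end{proof}

\section{Entropy solutions and the change of time}
\label{entropy}

We recall the solution class of \cite[Definitions~3.1, 4.1, and~4.5]{DMN}. Let $T\in(0,\infty]$, and abbreviate $u(\cdot,t)^k\rho_t$ by $u^k\rho_t$.

\begin{definition}[Weak solution]\label{weak}
A weak solution of \eqref{NA} on $[0,T)$ consists of nonnegative Radon measures $\rho_t$ and bounded $\rho_t$-measurable functions $u(\cdot,t)$, $0\le t<T$, such that
\begin{enumerate}[label=(\alph*)]
\item $\rho_t$ and $u\rho_t$ are weak-$*$ continuous on $[0,T)$ and equal $\rho_0$ and $u_0\rho_0$ at $t=0$,
\item $\|u(\cdot,t)\|_{L^\infty(d\rho_t)}$ is bounded on compact subsets of $[0,T)$,
\item the two equations of \eqref{NA} hold in $\D'(\R\times(0,T))$.
\end{enumerate}
\end{definition}

By (a) and (b), the measures $\rho_t$, $u\rho_t$, and $u^2\rho_t$ are bounded on compact sets, locally uniformly in $t$. For nonnegative $\varphi\in C_c(\R)$, the density of $C_c(\R)$ in $L^2(\varphi\,d\rho_t)$ gives
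\begin{equation}\label{lsc}
\int_\R\varphi u^2\,d\rho_t=\sup_{v\in C_c(\R)}\int_\R\varphi\,(2vu-v^2)\,d\rho_t .
\end{equation}
By (a), this function of $t$ is lower semicontinuous, hence Borel. Thus every term in (c) is well defined.

\begin{definition}[Entropy solution]\label{entropy-solution}
A weak solution is an entropy solution if it has the following two properties.
\begin{enumerate}
\item[(O)] For almost every $t\in(0,T)$, $u(\cdot,t)$ agrees $\rho_t$-almost everywhere with a bounded Borel function $\hat u$ such that
$$
\hat u(x_2)-\hat u(x_1)\le\frac{e^{-S(t)}}{A(t)}\,(x_2-x_1)\qquad\text{for all }x_1<x_2 .
$$
\item[(E)] $u^2\rho_t\weakto u_0^2\rho_0$ as $t\to0^+$.
\end{enumerate}
\end{definition}

These are the Oleinik condition and the energy condition. Both definitions apply to \eqref{H}, for which the constant in (O) is $1/\tau$. The change of time is easiest to perform after integrating the equations.

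\begin{lemma}[Integrated form]\label{integrated}
Under (a) and (b), condition (c) holds if and only if, for every $t\in[0,T)$,
\begin{equation}\label{integrated-form}
\rho_t=\rho_0-\partial_x\int_0^t\alpha(s)\,u\rho_s\,ds,\qquad
e^{S(t)}u\rho_t=u_0\rho_0-\partial_x\int_0^t\alpha(s)e^{S(s)}u^2\rho_s\,ds
\end{equation}
in $\D'(\R)$.
\end{lemma}

\begin{proof}
A distribution vanishes if it vanishes on all products $\zeta(t)\varphi(x)$ of test functions. Hence (c) says that, for every $\varphi\in C_c^\infty(\R)$, the continuous functions $\int\varphi\,d\rho_t$ and $\int\varphi u\,d\rho_t$ are locally Lipschitz on $[0,T)$, with derivatives
$$
\alpha\int\varphi'u\,d\rho_t\qquad\text{and}\qquad\alpha\int\varphi'u^2\,d\rho_t-\sigma\int\varphi u\,d\rho_t .
$$
With the integrating factor $e^{S}$ in the second relation, this is equivalent to \eqref{integrated-form}.
\end{proof}

\begin{theorem}[Equivalence of the two problems]\label{equivalence}
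Let $(\rho,u)$ and $(\tilde\rho,w)$ be related by \eqref{T}. Then $(\rho,u)$ is a weak solution of \eqref{NA} on $[0,\infty)$ if and only if $(\tilde\rho,w)$ is a weak solution of \eqref{H} on $[0,A_\infty)$ with the same data. Each of (O) and (E) holds for one pair if and only if it holds for the other.
\end{theorem}

\begin{proof}
Conditions (a), (b), and (E) are preserved in both directions, since $A$ is a homeomorphism with $A(0)=0$ and $e^S$ is continuous and positive with $e^{S(0)}=1$. We have
$$
\alpha(s)u(\cdot,s)=A'(s)w(\cdot,A(s)),\qquad
\alpha(s)e^{S(s)}u(\cdot,s)^2=A'(s)w(\cdot,A(s))^2 .
$$
The substitution $r=A(s)$ thus shows that \eqref{integrated-form} is equivalent, with $\tau=A(t)$, to
\begin{equation}\label{integrated-H}
\tilde\rho_\tau=\rho_0-\partial_x\int_0^\tau w\tilde\rho_r\,dr,\qquad
w\tilde\rho_\tau=u_0\rho_0-\partial_x\int_0^\tau w^2\tilde\rho_r\,dr,
\end{equation}
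which is the integrated form of \eqref{H}. Finally, multiplication by $e^{S(t)}$ turns the constant in (O) into $1/\tau$, and both $A$ and $A^{-1}$ preserve null sets.
\end{proof}

Since \eqref{T} is invertible, this proves Theorem~\ref{main}(ii).

\section{Global existence and uniqueness}
\label{global}

Until the last subsection we work with \eqref{H} and write $\rho$ for $\tilde\rho$. Put $M_0:=\|u_0\|_{L^\infty(d\rho_0)}$, and choose a Borel representative of $u_0$ with $|u_0|\le M_0$ everywhere. Define
$$
m_0(y):=\int_{\bar a}^yd\rho_0,\qquad
q_0(y):=\int_{\bar a}^yu_0\,d\rho_0,\qquad
\Phi_0(y):=\int_{\bar a}^y(y-\eta)\,d\rho_0(\eta).
$$
The functions $m_0$ and $q_0$ are left-continuous, and $\Phi_0$ is convex with one-sided derivatives $m_0(y\pm)$. We introduce a family of affine functions and its upper envelope,
$$
\ell_y^\pm(x,\tau):=\Phi_0(y)+(x-y)\,m_0(y\pm)-\tau\,q_0(y\pm),\qquad
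\Psi:=\sup_{y\in\R}\max\{\ell_y^-,\ell_y^+\}.
$$
Here $\ell_y^-(x,\tau)=\int_{\bar a}^y(x-\eta-\tau u_0(\eta))\,d\rho_0(\eta)$ is left-continuous in $y$ with right limit $\ell_y^+(x,\tau)$. Consequently,
\begin{equation}\label{nu}
\nu(x,t)=-\Psi(x,A(t)).
\end{equation}
The same integral is nondecreasing in $y$ for $y\le x-M_0|\tau|$ and nonincreasing for $y\ge x+M_0|\tau|$. It therefore has a bounded monotone maximizing sequence, and the supremum defining $\Psi(x,\tau)$ is attained by some $\ell_y^\pm$. In particular, $\Psi$ is finite and convex on $\R^2$, hence locally Lipschitz. Each $\ell_y^\pm(\cdot,0)$ is a supporting line of $\Phi_0$ at $y$, so $\Psi(\cdot,0)=\Phi_0$.

\subsection{Existence}

We first check that the second derivatives of $\Psi$ define an entropy solution.

\begin{theorem}[Existence]\label{existence}
System \eqref{H} has an entropy solution on $[0,\infty)$ with data $(\rho_0,u_0)$.
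\end{theorem}

\begin{proof}
Since $|q_0(y')-q_0(y)|\le M_0|m_0(y')-m_0(y)|$, we can write $q_0=Q(m_0)$, where $Q$ is $M_0$-Lipschitz on the range of $m_0$. Extend $Q$ to $\R$ with the same constant. In the same way, $\int_{\bar a}^yu_0^2\,d\rho_0=E(m_0(y))$ for a Lipschitz function $E$ on $\R$.

For each $(x,\tau)$ choose a maximizing $\ell_y^\pm$, and call its gradient $(m(x,\tau),-q(x,\tau))$. This vector is a subgradient of $\Psi$ at $(x,\tau)$, so it equals $\nabla\Psi$ almost everywhere, and $m(\cdot,\tau)$ is nondecreasing. Moreover,
$$
q=Q(m),
$$
and $m$ takes values in the closure $\mathcal R$ of the range of $m_0$. For every $\tau\ge0$ we may therefore define $\rho_\tau\ge0$ and a Borel function $w(\cdot,\tau)$ with $|w|\le M_0$ by
$$
\rho_\tau:=\partial_xm(\cdot,\tau),\qquad w\rho_\tau:=\partial_xq(\cdot,\tau).
$$

\medskip\noindent\textit{Step 1. The equations.}
When convex functions on $\R$ converge locally uniformly, their derivatives converge in $L^1_\loc$. Hence $m(\cdot,\tau)$ and $q(\cdot,\tau)$ are continuous in $\tau$ with values in $L^1_\loc(\R)$, and their initial values are $m_0$ and $q_0$. Their variations are locally bounded, so (a) and (b) hold.
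From $(m,-q)=\nabla\Psi$ we get $\partial_\tau m=-\partial_xq=-w\rho$. Lemma~\ref{chain} gives $Dq=\theta\,Dm$. The $x$-component of this identity is $w\rho=\theta\rho$, and the $\tau$-component is then $\partial_\tau q=-\theta w\rho=-w^2\rho$. Differentiating the formulas for $\partial_\tau m$ and $\partial_\tau q$ in $x$ gives \eqref{H}.

\medskip\noindent\textit{Step 2. The Oleinik condition.}
Fix $\tau>0$ and put $H:=xm-\tau q-\Psi$. The affine function chosen at $(x,\tau)$ restricts at time zero to $\xi\mapsto m\xi-H$, which is a supporting line of $\Phi_0$. Thus $H=K(m)$, where $K(p):=\sup_\xi\,(p\xi-\Phi_0(\xi))$ is convex. On the other hand,
$$
\partial_xH(\cdot,\tau)=(x-\tau w)\rho_\tau .
$$
Let $(a,b)$ have positive $\rho_\tau$-measure, and suppose that its endpoints are not atoms. The $\rho_\tau$-mean of $x-\tau w$ over $(a,b)$ is then the slope of the chord of $K$ over $[m(a,\tau),m(b,\tau)]$. By convexity, this slope does not decrease when $(a,b)$ is moved to the right. By the Lebesgue--Besicovitch theorem, $x-\tau w(x,\tau)$ is nondecreasing on a set $G$ of full $\rho_\tau$-measure. With $\inf\emptyset=+\infty$, put
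$$
\hat w(x):=\min\Big\{M_0,\ \inf_{\xi\in G,\ \xi\le x}\Big(w(\xi,\tau)+\frac{x-\xi}{\tau}\Big)\Big\}.
$$
Then $\hat w=w(\cdot,\tau)$ on $G$, $|\hat w|\le M_0$, and $\hat w(x)-x/\tau$ is nonincreasing on $\R$. This is (O).

\medskip\noindent\textit{Step 3. The energy condition.}
For $c\in\R$, the function $E(p)-2cQ(p)+c^2p$ is nondecreasing on $\mathcal R$, because its composition with $m_0$ is a primitive of $(u_0-c)^2\rho_0$. Composing it with $m(\cdot,\tau)$ gives $\partial_x(E(m(\cdot,\tau)))\ge(2cw-c^2)\rho_\tau$. The left-hand side has a density with respect to $\rho_\tau$, and taking the supremum over rational $c$ yields
$$
w^2\rho_\tau\le\partial_x\big(E(m(\cdot,\tau))\big).
$$
As $\tau\to0^+$, the right-hand side converges weakly-$*$ to $\partial_x(E(m_0))=u_0^2\rho_0$. Together with the lower semicontinuity given by \eqref{lsc}, this proves (E).
\end{proof}

\subsection{Uniqueness on time strips}

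In this subsection $(\rho,w)$ is an arbitrary weak solution of \eqref{H} on $[0,T)$, $0<T\le\infty$, with data $(\rho_0,u_0)$. The letters $m$, $q$, and $H$ now refer to this solution. For $\tau\in[0,T)$, define the Radon measures on $\R$
\begin{equation}\label{mq}
m(\cdot,\tau):=m_0-\int_0^\tau w\rho_s\,ds,\qquad
q(\cdot,\tau):=q_0-\int_0^\tau w^2\rho_s\,ds .
\end{equation}
By \eqref{integrated-H}, their derivatives in $x$ are $\rho_\tau$ and $w\rho_\tau$. They are therefore functions in $BV_\loc(\R)$, which we take left-continuous. By \eqref{mq}, they are locally Lipschitz in $\tau\in[0,T)$ with values in $L^1_\loc(\R)$. They are jointly Borel, being the limits of their means over $(x-1/n,x)$. They are also locally bounded on $\R\times[0,T)$, since their local $L^1$ norms and variations are. We define the potential of the solution by
$$
\Phi(x,\tau):=\Phi_0(x)-\int_0^\tau q(x,s)\,ds .
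$$

\begin{lemma}[Convex potential]\label{potential}
The function $\Phi$ is locally Lipschitz and convex on $\R\times[0,T)$, with $\nabla\Phi=(m,-q)$ almost everywhere, and
\begin{equation}\label{hessian}
\partial_xm=\rho,\qquad \partial_\tau m=-w\rho,\qquad \partial_xq=w\rho,\qquad \partial_\tau q=-w^2\rho .
\end{equation}
Moreover, $\partial_x\Phi(\cdot,\tau)=m(\cdot,\tau)$ and $\partial_x^2\Phi(\cdot,\tau)=\rho_\tau$ in $\D'(\R)$ for every $\tau$.
\end{lemma}

\begin{proof}
The identities \eqref{hessian} follow from \eqref{mq} and \eqref{integrated-H}. For each $\tau$, the function $\Phi(\cdot,\tau)$ is left-continuous, and its distributional derivative is $m_0-\int_0^\tau w\rho_s\,ds=m(\cdot,\tau)$. Since $m$ and $q$ are locally bounded, $\Phi$ is locally Lipschitz with gradient $(m,-q)$. It is convex because $(a\partial_x+b\partial_\tau)^2\Phi=(a-bw)^2\rho\ge0$ for all $a,b\in\R$.
\end{proof}

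We shall show that $\Phi=\Psi$ for an entropy solution. The next proposition is the only step that uses the Oleinik condition.

\begin{proposition}[Contact at the initial time]\label{contact}
Assume (O). For almost every $(x,\tau)\in\R\times(0,T)$ there is $y\in\R$ such that $\Phi$ is affine on the segment from $(y,0)$ to $(x,\tau)$.
\end{proposition}

\begin{proof}
Fix $T_0\in(0,T)$, a bound $M$ for $\|w(\cdot,\tau)\|_{L^\infty(d\rho_\tau)}$ on $[0,T_0]$, and $R>MT_0+1$. At almost every $(x,\tau)$, the function $\Phi$ has the tangent plane
$$
L(y,s)=my-qs-H,\qquad H:=xm-\tau q-\Phi,
$$
where $m$, $q$, and $H$ are evaluated at $(x,\tau)$. Consider the gap
$$
h(x,\tau):=\min_{|y|\le R}\big(\Phi_0(y)-L(y,0)\big)=H-K_R(m),\qquad
K_R(p):=\max_{|y|\le R}\big(py-\Phi_0(y)\big).
$$
By convexity $L\le\Phi$, so $h\ge0$ almost everywhere. Where $h=0$, the plane $L$ touches the graph of $\Phi$ both at $(x,\tau)$ and at some $(y,0)$, and hence along the segment between them. Since $R$ and $T_0$ are arbitrary, it suffices to prove that $h=0$ almost everywhere in the region $|x|+M\tau\le R-1$, $0<\tau<T_0$.

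\medskip\noindent\textit{Step 1. The gap is transported.}
By \eqref{hessian}, $\partial_xH=(x-\tau w)\rho$ and $\partial_\tau H=-(x-\tau w)w\rho$. The function $K_R$ is Lipschitz, so Lemma~\ref{chain} gives $D(K_R(m))=\theta\,Dm$. With $\beta:=x-\tau w-\theta$, we obtain
\begin{equation}\label{transport}
\partial_xh=\beta\rho,\qquad \partial_\tau h=-w\beta\rho .
\end{equation}

\medskip\noindent\textit{Step 2. The gap grows at most linearly.}
Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $(-\infty,R-1]$ and $\chi=0$ on $[R,\infty)$. The cutoff $\phi(x,\tau):=\chi(|x|+M\tau)$ is smooth on $\R\times[0,T_0]$ and satisfies $\partial_\tau\phi+M|\partial_x\phi|=0$. Put
$$
e(\tau):=\int_\R\phi h\,dx\ge0 .
$$
This function is continuous, and it is Lipschitz by \eqref{transport}. For almost every $\tau$ we have $\partial_xh(\cdot,\tau)=\beta\rho_\tau$, and (O) provides a representative $\hat w$ of $w(\cdot,\tau)$. Truncation at $\pm M$ preserves the inequality in (O), so we may assume $|\hat w|\le M$. Then \eqref{transport} and Lemma~\ref{parts} give, for almost every $\tau$,
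\begin{align*}
e'(\tau)&=\int_\R h\,\partial_\tau\phi\,dx-\int_\R\phi\,\hat w\,d(\partial_xh)\\
&=\int_\R h\,(\partial_\tau\phi+\hat w\,\partial_x\phi)\,dx-\int_\R\hat w\,d\big(\partial_x(\phi h)\big)\le\frac{e(\tau)}{\tau}.
\end{align*}
Thus $e(\tau)/\tau$ is nonincreasing on $(0,T_0)$.

\medskip\noindent\textit{Step 3. The gap is initially quadratic.}
For $|x|\le R$, the choice $y=x$ in the definition of $h$ gives
$$
h(x,\tau)\le\Phi_0(x)-\Phi(x,\tau)-\tau q(x,\tau)=\int_0^\tau\big(q(x,s)-q(x,\tau)\big)\,ds .
$$
Since $q$ is Lipschitz on $[0,T_0]$ with values in $L^1(-R,R)$, it follows that $e(\tau)=O(\tau^2)$. The nonnegative nonincreasing function $e(\tau)/\tau$ therefore tends to zero as $\tau\to0^+$. Hence $e\equiv0$, and $h=0$ almost everywhere on the set where $\phi=1$.
\end{proof}

It remains to find the slope of $\Phi$ along a segment issued from the initial line. This is the only step that uses the energy condition.

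\begin{proposition}[Initial slopes]\label{slopes}
Assume (E). Let $x,y\in\R$ and $\tau\in(0,T)$, and put $f(\lambda):=\Phi(y+\lambda(x-y),\lambda\tau)$ for $0\le\lambda\le1$. Then
$$
f(0)+f'(0+)=\max\{\ell_y^-(x,\tau),\ell_y^+(x,\tau)\}.
$$
\end{proposition}

\begin{proof}
Put $c:=u_0(y)$, $z:=q-cm$, and $z_0:=q_0-cm_0$. The measure $(u_0-c)\rho_0$ has no atom at $y$, so $z_0$ is continuous at $y$. We claim that
\begin{equation}\label{z}
z(\xi,s)\longrightarrow z_0(y)\qquad\text{as }(\xi,s)\to(y,0).
\end{equation}
By (a) and (E), $(w-c)^2\rho_s\weakto(u_0-c)^2\rho_0$ as $s\to0^+$. Let $J:=[y-\delta,y+\delta]$. Since $\partial_xz(\cdot,s)=(w-c)\rho_s$ and $J$ is compact, the Cauchy--Schwarz inequality gives
$$
\limsup_{s\to0^+}\Big(\osc_Jz(\cdot,s)\Big)^2
\le\limsup_{s\to0^+}\rho_s(J)\int_J(w-c)^2\,d\rho_s
\le\rho_0(J)\int_J(u_0-c)^2\,d\rho_0 .
$$
The last expression tends to zero with $\delta$, by the choice of $c$. Moreover, as $s\to0^+$ the mean of $z(\cdot,s)$ over $J$ tends to that of $z_0$, which in turn tends to $z_0(y)$ as $\delta\to0^+$. This proves \eqref{z}.

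Now $(\partial_\tau+c\,\partial_x)\Phi=-z$ almost everywhere. Integrating along almost every line of direction $(c,1)$, and using \eqref{z} and the continuity of $\Phi$, we find
$$
\Phi(\xi,s)=\Phi_0(\xi-cs)-s\,z_0(y)+o(s)\qquad\text{as }(\xi,s)\to(y,0).
$$
The one-sided derivatives of the convex function $\Phi_0$ at $y$ are $m_0(y\pm)$. Hence $f(0)=\Phi_0(y)$ and
$$
f'(0+)=\max_\pm\big\{(x-y-c\tau)\,m_0(y\pm)-\tau z_0(y)\big\}.
$$
Substituting $z_0(y)=q_0(y\pm)-c\,m_0(y\pm)$ completes the proof.
\end{proof}

The two propositions identify the potential.

\begin{theorem}[Uniqueness on strips]\label{uniqueness}
If $(\rho,w)$ is an entropy solution of \eqref{H} on $[0,T)$, then $\Phi=\Psi$ on $\R\times[0,T)$. In particular, the data determine $\rho_\tau$ and $w\rho_\tau$ for every $\tau\in[0,T)$.
\end{theorem}

\begin{proof}
The function $f$ of Proposition~\ref{slopes} is convex. Thus, for every $y$,
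$$
\Phi(x,\tau)=f(1)\ge f(0)+f'(0+)=\max\{\ell_y^-(x,\tau),\ell_y^+(x,\tau)\},
$$
with equality if $f$ is affine. By Proposition~\ref{contact}, for almost every $(x,\tau)$ equality holds for some $y$. So $\Phi=\Psi$ almost everywhere, and everywhere by continuity.
Lemma~\ref{potential} now gives $\rho_\tau=\partial_x^2\Psi(\cdot,\tau)$ for every $\tau$, and $w\rho=-\partial_x\partial_\tau\Psi$. The latter identity determines $w\rho_\tau$ for almost every $\tau$, and then for every $\tau$ by (a).
\end{proof}

\subsection{The nonautonomous problem}

We return to the physical time and restore the tilde.

\begin{proof}[Proof of Theorem~\ref{main}]
Part (ii) was proved in Section~\ref{entropy}. By Theorems~\ref{existence} and~\ref{uniqueness}, system \eqref{H} has an entropy solution on $[0,A_\infty)$, and its density and momentum are unique at every time. Applying $\mathcal T^{-1}$ gives part (i).

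For part (iii), let $(\rho,u)$ be an entropy solution of \eqref{NA}, and let $\Phi$ be the potential of $(\tilde\rho,w)=\mathcal T(\rho,u)$. By \eqref{nu} and Theorem~\ref{uniqueness}, $\nu(x,t)=-\Phi(x,A(t))$. Lemma~\ref{potential} gives $-\partial_x^2\nu(\cdot,t)=\tilde\rho_{A(t)}=\rho_t$ for every $t$. Together with \eqref{mq}, it also gives
$$
\partial_x\nu(\cdot,t)=-m_0+\int_0^{A(t)}w\tilde\rho_r\,dr=-m_0+\int_0^t\alpha(s)\,u\rho_s\,ds .
$$
Differentiating in $t$, we obtain $\partial_x\partial_t\nu=\alpha u\rho$ in $\D'(\R\times(0,\infty))$.
\end{proof}

\end{document}
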